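\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Card}{Card}

\title{Recognizability in $S$-adic shifts\\ by counting edges and vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'eal, Perrin, Restivo, and Steiner proved that a sequence of possibly erasing morphisms of finite alphabet rank is representable, and recognizable for aperiodic points, at all but finitely many levels.
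We give a short self-contained proof, with the same bounds on the number of exceptional levels.
It uses neither elementary morphisms nor the defect theorem for bi-infinite words.
The main ingredient is a dimension count: merging two paths of an automaton that have the same aperiodic label removes more edges than vertices.
\end{abstract}

\section{Introduction}
A morphism $\sigma$ is recognizable when a bi-infinite sequence can be cut into images of letters in at most one admissible way.
Moss\'e \cite{Mosse1992,Mosse1996} established this property for aperiodic primitive morphisms, the admissible preimages being the points of the shift $X(\sigma)$ generated by~$\sigma$.
Bezuglyi, Kwiatkowski, and Medynets~\cite{BKM} removed the primitivity assumption.
Berth\'e, Steiner, Thuswaldner, and Yassawi~\cite{BSTY} showed that only the sequence to be cut needs to be aperiodic, and B\'eal, Perrin, and Restivo~\cite{BPR} allowed $\sigma$ to erase letters.

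A sequence of morphisms $(\sigma_n\colon A_{n+1}^*\to A_n^*)_{n\ge0}$ generates one shift at each level~$n$.
One then asks whether a point at level $n$ comes from level $n+1$ in at most one way (recognizability), and in at least one way (representability).
Eventual recognizability was obtained in~\cite{BSTY} for non-erasing morphisms under additional hypotheses.
The general result is due to B\'eal, Perrin, Restivo, and Steiner \cite[Theorem~7.2]{BPRS}.
Its only hypothesis concerns the \emph{alphabet rank} $\liminf_{n\to\infty}\Card(A_n)$.

\begin{maintheorem}
Let $\sigma$ be a sequence of morphisms of finite alphabet rank~$r$.
Then recognizability for aperiodic points fails at no more than $\max(r-2,0)$ levels, and representability fails at no more than $\max(r-1,0)$ levels.
In particular, both properties hold eventually.
\end{maintheorem}

The simplest earlier proof that we know is the one in~\cite{BPRS}.
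It rests on the defect theorem of Karhum\"aki, Ma\v{n}uch, and Plandowski~\cite{KMP}: a morphism that does not factor through a smaller alphabet, called elementary in~\cite{ER}, is recognizable for aperiodic points in the full shift.
The proof of that theorem in \cite[Section~4]{BPR} treats left marked morphisms first, and reaches the general case by induction, using a one-sided defect theorem and the closure of recognizability under composition.
The theorem is then applied in~\cite{BPRS} along a chain of factorizations of products of the~$\sigma_n$.

The proof given here relies on none of these results and considers one morphism at a time.
We replace the size of an alphabet by the cyclomatic number of an automaton, which is the number of edges minus the number of vertices, plus one.
The advantage is that no factorization through a smaller alphabet has to be found.
When two paths have the same aperiodic label, we just identify them, and a few lines of linear algebra show that the cyclomatic number drops (Lemma~\ref{l:merge}).
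The least cyclomatic number needed to read the language of level~$n$ is therefore a nondecreasing function of $n$, bounded by~$r$, which jumps at each exceptional level.

Several ideas are borrowed.
Charging each exceptional level to the decrease of an integer is the plan of~\cite{BPRS}, and Lemma~\ref{l:merge} is our substitute for the theorem of~\cite{KMP}.
Following the cyclomatic number of a labeled graph under identifications of edges is familiar from Stallings' foldings~\cite{Stallings}.
Periodicity is derived from a deterministic evolution in a finite set, as in the theorem of Morse and Hedlund~\cite{MH} and in the treatment of left marked morphisms in~\cite{BPR}.
Lemma~\ref{l:representable} is the compactness argument of \cite[Lemma~4.2]{BSTY} and \cite[Lemma~5.2]{BPRS}.

Sections~\ref{s:dynamics} and~\ref{s:recognizable} contain definitions.
Automata are studied in Section~\ref{s:automata}, and representability in Section~\ref{s:representable}.
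In Section~\ref{s:levels}, we deduce the Main Theorem.
We end with an example showing that the bound $r-1$ is attained, a question left open in~\cite{BPRS}.

\section{Symbolic dynamics}\label{s:dynamics}
Our definitions agree with those of~\cite{BPRS}.

\subsection{Words and shift spaces}
All alphabets are finite.
We write $A^*$ for the set of words on~$A$, $\varepsilon$ for the empty word, and $|w|$ for the length of~$w$.
The elements of $A^\Z$ are called \emph{points}, and the words $x_{[i,j]}=x_i\cdots x_j$ are the \emph{factors} of the point~$x$.
The shift $T$ is given by $T(x)_i=x_{i+1}$, and a \emph{shift space} is a closed set $X\subseteq A^\Z$ with $T(X)=X$.
A point is \emph{periodic} if it is fixed by $T^p$ for some $p\ge1$, and \emph{aperiodic} if not.

\subsection{Morphisms}
A morphism $\sigma\colon A^*\to B^*$ \emph{erases} the word $w$ if $\sigma(w)=\varepsilon$.
For $x\in A^\Z$, the point $\sigma(x)$ is the concatenation of the words $\sigma(x_i)$, with $\sigma(x_0)\sigma(x_1)\cdots$ starting at index~$0$.
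It is defined exactly when $x$ has infinitely many non-erased letters in both directions.

\subsection{$S$-adic shifts}
Let $\sigma=(\sigma_n\colon A_{n+1}^*\to A_n^*)_{n\ge0}$ be a sequence of morphisms.
Its language $\cL^{(n)}(\sigma)$ at level~$n$ consists of the factors of the words $\sigma_n\circ\cdots\circ\sigma_{m-1}(a)$ with $m\ge n$ and $a\in A_m$, an empty composition being the identity.
Thus, for $|u|\ge2$,
\begin{equation}\label{e:language}
u\in\cL^{(n)}(\sigma)\iff u\text{ is a factor of }\sigma_n(w)\text{ for some }w\in\cL^{(n+1)}(\sigma).
\end{equation}
The points whose factors all belong to $\cL^{(n)}(\sigma)$ form the shift space $X^{(n)}(\sigma)$.

\section{Recognizable morphisms}\label{s:recognizable}
Let $\sigma\colon A^*\to B^*$ be a morphism and $X\subseteq A^\Z$ a shift space.
When $y=T^k(\sigma(x))$ with $x\in X$ and $k\in\Z$, we call $(x,k)$ a \emph{$\sigma$-representation of $y$ in~$X$}.
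It is \emph{centered} when $0\le k<|\sigma(x_0)|$.

\begin{definition}
The morphism $\sigma$ is \emph{recognizable in $X$ for aperiodic points} if no aperiodic point has two distinct centered $\sigma$-representations in~$X$.
A sequence of morphisms $\sigma=(\sigma_n)_{n\ge0}$ is \emph{recognizable at level $n$ for aperiodic points} if $\sigma_n$ has this property in $X^{(n+1)}(\sigma)$.
\end{definition}

By~\eqref{e:language}, a point with a $\sigma_n$-representation in $X^{(n+1)}(\sigma)$ belongs to $X^{(n)}(\sigma)$.

\section{Automata}\label{s:automata}
By an \emph{automaton} on $A$, we mean a finite strongly connected directed graph $G=(V,E)$, with $V\neq\emptyset$, whose edges are labeled by letters of~$A$.
Loops and parallel edges are allowed, and there are no initial or final states.
An edge $e$ goes from its source $s(e)$ to its target $t(e)$.
A \emph{path} is a sequence of edges with $t(e_i)=s(e_{i+1})$.
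Bi-infinite paths are indexed by~$\Z$, and two of them are distinct if they differ at some index.

We say that $G$ \emph{reads} the labels of its paths, and we let $X(G)$ be the shift space of the points that it reads.
By compactness, $x\in X(G)$ as soon as $G$ reads $x_{[-\ell,\ell]}$ for all large~$\ell$.

\begin{definition}
The \emph{cyclomatic number} of $G$ is the nonnegative integer
\[
c(G)=\Card(E)-\Card(V)+1.
\]
\end{definition}

\begin{lemma}\label{l:small}
If $G$ reads a point, then $c(G)\ge1$. If it reads an aperiodic point, then $c(G)\ge2$.
\end{lemma}

\begin{proof}
Since $G$ is strongly connected and has an edge, each vertex has an outgoing edge, so $c(G)\ge1$.
If $c(G)=1$, each vertex has exactly one.
Then $G$ is a cycle and reads only periodic points.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{l:merge}
If two distinct bi-infinite paths of $G$ have the same aperiodic label, then some automaton $G'$ with $c(G')<c(G)$ reads every word read by~$G$.
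\end{lemma}

\begin{proof}
Let $(e_i)$ and $(f_i)$ be the two paths.
For every $i\in\Z$, identify the edge $e_i$ with $f_i$, and the vertex $s(e_i)$ with $s(f_i)$.
This also identifies $t(e_i)=s(e_{i+1})$ with $t(f_i)=s(f_{i+1})$.
Hence sources, targets, and labels pass to the quotient, which is an automaton $G'=(V',E')$ reading every word read by~$G$.

Let $\R^E$ and $\R^V$ be the vector spaces with bases $E$ and~$V$, and extend $s,t$ to linear maps $\R^E\to\R^V$.
Let $W$ be the span of the vectors $d_i=e_i-f_i$.
A vector is orthogonal to $W$ exactly when it is constant on each class of identified edges, so $\Card(E')=\Card(E)-\dim W$.
In the same way, since $s(W)$ is spanned by the vectors $s(e_i)-s(f_i)$, we have $\Card(V')=\Card(V)-\dim s(W)$.
Therefore
\[
c(G)-c(G')=\dim W-\dim s(W),
\]
and it remains to show that $s$ is not injective on~$W$.

Suppose that it is.
As $t(d_i)=s(d_{i+1})$ for all $i\in\Z$, we have $t(W)=s(W)$.
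So $(s|_W)^{-1}\circ t$ maps $W$ onto itself.
It is thus a linear automorphism of~$W$, and it sends each $d_i$ to $d_{i+1}$.
Since the $d_i$ take finitely many values, the sequence $(d_i)$ is periodic.
Since one $d_i$ is nonzero, all of them are.
But a nonzero vector $e_i-f_i$ determines~$e_i$.
Hence $(e_i)$ is periodic, and so is its label, a contradiction.
\end{proof}

We now apply a morphism to an automaton.

\begin{proposition}\label{p:image}
Let $\sigma\colon A^*\to B^*$ be a morphism and $G$ an automaton on~$A$.
There is an automaton $H$ on $B$ with $c(H)\le c(G)$ that reads $\sigma(w)$ for every word $w$ read by~$G$.
One can take $c(H)<c(G)$ if
\begin{enumerate}
\item[\rm(i)] $\sigma$ erases arbitrarily long words read by $G$, or
\item[\rm(ii)] $\sigma$ is not recognizable in $X(G)$ for aperiodic points.
\end{enumerate}
\end{proposition}

\begin{proof}
Call an edge of $G$ \emph{silent} if $\sigma$ erases its label.
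Subdivide each non-silent edge~$e$, with label $a$, into consecutive edges $(e,0),\dots,(e,|\sigma(a)|-1)$ that spell $\sigma(a)$.
Then contract the silent edges, that is, delete each of them and identify its two ends.
The resulting automaton $H$ reads $\sigma(w)$ whenever $G$ reads~$w$.

Subdividing adds as many vertices as edges.
Contracting turns each connected component of the undirected multigraph of silent edges into one vertex.
For a component with $v$ vertices, this removes $v-1$ vertices and at least $v-1$ edges, with equality only for a tree.
Hence $c(H)\le c(G)$, and we are done if the inequality is strict.
Otherwise the silent edges form a forest, so a path of silent edges never repeats a vertex and is determined by its two ends.
This rules out~(i).

Assume (ii), and let $y$ be an aperiodic point with two distinct centered $\sigma$-representations in $X(G)$.
Given such a representation $(x,k)$, choose a path $(p_i)$ of $G$ with label~$x$.
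It becomes a bi-infinite path of $H$, which has label $y$ when the edge $(p_0,k)$ is given index~$0$.
This path of $H$ determines $k$, $p_0$, and the successive non-silent edges of $(p_i)$ on either side of~$p_0$.
The silent path between two consecutive ones is determined by its ends, so we recover $(p_i)$, and hence $(x,k)$.
The two representations thus give distinct paths of $H$ with label~$y$, and we replace $H$ by the automaton $H'$ of Lemma~\ref{l:merge}.
\end{proof}

\begin{example}
Take the morphism $\sigma\colon a\mapsto aa$, $b\mapsto ab$, $c\mapsto ba$ of \cite[Example~3.4]{BPRS}, and let $G$ have one vertex with three loops $a,b,c$.
Subdividing gives six edges and four vertices.
The point $\cdots aabaa\cdots$ labels two paths, according to whether $b$ is read in $ab$ or in~$ba$.
Merging them leaves two edges and one vertex, so the cyclomatic number drops from $3$ to~$2$.
\end{example}

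\section{Representable $S$-adic shifts}\label{s:representable}
From now on, $\sigma=(\sigma_n\colon A_{n+1}^*\to A_n^*)_{n\ge0}$ is a sequence of morphisms.
It is \emph{representable at level $n$} if each point of $X^{(n)}(\sigma)$ admits a $\sigma_n$-representation in $X^{(n+1)}(\sigma)$.
Only long erased words can prevent this.

\begin{lemma}\label{l:representable}
If the words of $\cL^{(n+1)}(\sigma)$ erased by $\sigma_n$ have bounded length, then $\sigma$ is representable at level~$n$.
\end{lemma}

\begin{proof}
Let $y\in X^{(n)}(\sigma)$.
By~\eqref{e:language}, for each $\ell\ge1$, the word $y_{[-\ell,\ell]}$ occurs in $\sigma_n(w_\ell)$ for some $w_\ell\in\cL^{(n+1)}(\sigma)$.
Index the letters of $w_\ell$ by an interval of $\Z$ so that, in this occurrence, $y_0$ lies in the image of the letter of index~$0$, after $k_\ell$ letters of that image.
Images of letters have bounded length, so $k_\ell$ is bounded and the ends of the interval tend to $-\infty$ and~$+\infty$.
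Along a subsequence, $k_\ell$ is a constant $k$ and $w_\ell$ converges letter by letter to a point $x\in X^{(n+1)}(\sigma)$.
Each word $\sigma_n(x_{[-j,j]})$ then occurs in $y$ with $\sigma_n(x_0)$ starting at index~$-k$.
By the hypothesis, $x$ has infinitely many non-erased letters in both directions.
Hence $y=T^k(\sigma_n(x))$.
\end{proof}

\section{Levels of recognizability and representability}\label{s:levels}
Call a level \emph{exceptional} if, at that level, $\sigma$ is not representable or not recognizable for aperiodic points.
Say that an automaton $G$ on $A_n$ \emph{covers level $n$} if it reads all but finitely many words of $\cL^{(n)}(\sigma)$.
This implies $X^{(n)}(\sigma)\subseteq X(G)$.
Set
\[
c_n=\min\{c(G)\mid G\text{ covers level }n\}.
\]
The automaton with one vertex and a loop for each letter shows that $c_n\le\Card(A_n)$.

\begin{proposition}\label{p:monotone}
We have $c_n\le c_{n+1}$ for all $n$, and $c_n<c_{n+1}$ if $n$ is exceptional.
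\end{proposition}

\begin{proof}
Let $G$ cover level $n+1$ with $c(G)=c_{n+1}$, and apply Proposition~\ref{p:image} to $\sigma_n$ and~$G$.
By~\eqref{e:language}, the automaton $H$ covers level~$n$, so $c_n\le c(H)\le c_{n+1}$.
If $\sigma$ is not representable at level~$n$, then (i) holds by Lemma~\ref{l:representable}.
If it is not recognizable at level~$n$ for aperiodic points, then (ii) holds because $X^{(n+1)}(\sigma)\subseteq X(G)$.
In both cases, we can take $c(H)<c_{n+1}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take any $K\ge1$ exceptional levels, let $n$ be the lowest, and let $m$ be larger than all of them.
Proposition~\ref{p:monotone} gives
\begin{equation}\label{e:count}
c_n+K\le c_m\le\Card(A_m).
\end{equation}
Choosing $m$ with $\Card(A_m)=r$, we get $K\le r-c_n$.
As $n$ is exceptional, $X^{(n)}(\sigma)$ is nonempty, so $c_n\ge1$ by Lemma~\ref{l:small}, and $K\le r-1$.
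If recognizability for aperiodic points fails at the chosen levels, then $X^{(n)}(\sigma)$ contains an aperiodic point, so $c_n\ge2$ and $K\le r-2$.
\end{proof}

Inequality~\eqref{e:count} holds without any assumption on the alphabet rank, and it counts both kinds of exceptional levels together.
With Lemma~\ref{l:small}, it therefore also gives the finer statement \cite[Proposition~7.1]{BPRS}: one has $K<\Card(A_m)$, and if $K=\Card(A_m)-1$, then all points of $X^{(n)}(\sigma)$ are periodic.

For a morphism $\tau\colon A^*\to A^*$, the constant sequence $(\tau,\tau,\dots)$ has the same shift $X(\tau)$ at every level.
If one level were exceptional, all would be.
As in~\cite{BPRS}, this yields the general form of Moss\'e's Theorem proved in~\cite{BPR}.

\begin{corollary}
Let $\tau\colon A^*\to A^*$ be a morphism.
Each point of $X(\tau)$ has a $\tau$-representation in $X(\tau)$, and $\tau$ is recognizable in $X(\tau)$ for aperiodic points.
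\end{corollary}

The bound $r-2$ is attained by \cite[Example~7.5]{BPRS}.
The following example shows that the bound $r-1$ is attained too.
It uses a letter $b$ that occurs in no image of a letter, which the definitions of~\cite{BPRS} permit.

\begin{example}
Let $r\ge2$.
For $0\le n\le r-1$ and $j\ge1$, set $A_n=\{a_0,\dots,a_n\}$ and
\[
w_{n,j}=\bigl(a_0\bigl(a_1\cdots(a_n)^j\cdots\bigr)^j\bigr)^j.
\]
Thus $w_{0,j}=a_0^j$, and $w_{n+1,j}$ is obtained from $w_{n,j}$ by replacing each $a_n$ with $a_na_{n+1}^j$.
For $n\le r-2$, let $\sigma_n$ erase $a_{n+1}$ and fix the other letters.
Let the alphabets $A_r,A_{r+1},\dots$ be alternately $A_{r-1}\cup\{b\}$ and $A_{r-1}$, so that the alphabet rank is~$r$.
The morphisms $\sigma_n$ with $n\ge r-1$ fix all the $a_i$, and the $j$th one whose domain contains $b$ sends $b$ to $w_{r-1,j}$.
For $n\le r-1$, the language $\cL^{(n)}(\sigma)$ then consists of the factors of the words $w_{n,j}$, $j\ge1$.

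Let $n\le r-2$.
The point $\cdots a_na_na_n\cdots$ belongs to $X^{(n)}(\sigma)$.
If $(x,k)$ is a $\sigma_n$-representation of it, then $x$ has a factor $a_na_{n+1}^\ell a_n$ with $\ell\ge0$.
This word can occur in $w_{n+1,j}$ only for $j=\ell$.
It thus occurs in only finitely many words of $\cL^{(n+1)}(\sigma)$, and $x\notin X^{(n+1)}(\sigma)$.
Hence representability fails at the $r-1$ levels $0,\dots,r-2$.
\end{example}

\end{document}
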